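\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Problem}{Open Problem}

\title{The cells and the height of a random vantage-point tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the vantage-point tree with thresholds $\tau,\tau^2,\dots$ built from $n$ uniform points in a convex body $K$ of a $d$-dimensional normed space. Dong, Marynych and Molchanov proved that the rescaled cells along its leftmost path converge in distribution, and conjectured that its height is asymptotic to a multiple of $\log n$. We extend their limit theorem to the cell of a typical point and to the empirical distribution of all cells of a level, with exponential rates. The extension holds exactly when $\tau\geq\tau_*$, where $\tau_*<1$ is a packing constant, equal to $2/3$ for $K=[-1,1]$. The same condition is necessary and sufficient for the conjecture. If it fails, the height is linear with positive probability, and almost surely if $K$ lies in a unit ball. If it holds, the height is $\log_b n+\sqrt{2\log_b n}-\frac12\log_b\log n+O(1)$ with $b=\tau^{-d}$, and is almost surely eventually confined to two consecutive values.
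\end{abstract}

\noindent\textbf{Keywords:} vantage-point tree, Harris chain, random set, height, phase transition.\\
\textbf{Mathematics Subject Classification:} 60C05, 60D05, 60J05, 68P10.

\section{Introduction}\label{sec:intro}

Let $\|\cdot\|$ be a norm on $\R^d$. We write $B_r(x)$ and $B_r^\circ(x)$ for the closed and the open ball with centre $x$ and radius $r$, and omit $x$ if $x=0$. The Lebesgue measure $\lambda$ is normalized by $\lambda(B_1)=1$. Fix $\tau\in(0,1)$, put
\[
b:=\tau^{-d},
\]
and let $U_1,U_2,\dots$ be independent uniform points in a convex body $K$. The \emph{random vantage-point tree} (vp tree) stores these points in the vertices of the infinite binary tree as follows.
\begin{itemize}
\item The points are inserted one by one. Each starts at the root and descends until it finds a vacant vertex, whose \emph{vantage point} it becomes.
\item At an occupied vertex of depth $h$ with vantage point $y$, a point turns left if it lies in $B_{\tau^{h+1}}(y)$, and right otherwise.
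\end{itemize}
The region whose points would be sent through a vertex is the \emph{cell} of this vertex. The \emph{height} $H_n$ is the largest depth of an occupied vertex after $n$ insertions.

This data structure for similarity search goes back to Uhlmann~\cite{Uhlmann} and Yianilos~\cite{Yianilos}. Bohun~\cite{Bohun} began the probabilistic analysis with the cube $[-1,1]^d$ and the maximum norm. Our starting point is the work of Dong, Marynych and Molchanov~\cite{DMM}, who allow any norm and any convex body. Their main result, \cite[Theorem~2.2]{DMM}, says that the leftmost cell of depth $h$, recentred and multiplied by $\tau^{-h}$, converges in total variation to a random finite intersection of balls. They deduce a limit theorem for the length of the leftmost path. They also conjecture that $H_n/\log n$ converges in probability to a finite constant, and pose the problem of finding this constant and the parameters for which the convergence holds. As far as we know, this has remained open even for $K=[-1,1]$.

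To pass from the leftmost path to the whole tree, one has to study the two-valued recursion
\begin{equation}\label{eq:rec}
A\longmapsto A_u^0:=\tau^{-1}(A-u)\cap B_1^\circ,\qquad
A\longmapsto A_u^1:=\tau^{-1}(A-u)\setminus B_1,
\end{equation}
where $u$ is uniform in $A$. The proof in~\cite{DMM} uses Helly's theorem to bound the inradius of the leftmost cells from below. The sets generated by~\eqref{eq:rec} may be non-convex, disconnected and arbitrarily thin, and their behaviour turns out to depend on $\tau$. We identify a critical value $\tau_*<1$. For $\tau\geq\tau_*$, the rescaled cell of a typical point converges exponentially fast in total variation, and the family of all cells of a level obeys a strong law of large numbers. For $\tau<\tau_*$, with positive probability some cells never become small.

This leads to a solution of the height problem. The conjecture is false for $\tau<\tau_*$, whereas for $\tau\geq\tau_*$, the critical value included,
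\begin{equation}\label{eq:intro}
H_n=\log_b n+\sqrt{2\log_b n}-\tfrac12\log_b\log n+O(1)\quad\text{a.s.},
\end{equation}
and $H_n$ is concentrated on two values. This parallels the theorem of Drmota, Fuchs, Hwang and Neininger~\cite{DFHN} on symmetric digital search trees, where the cells are deterministic dyadic intervals. Like them, we use the first and second moment methods, here in a continuous-time model of the kind studied by Aldous and Shields~\cite{AS}.

Section~\ref{sec:cells} introduces the Markov chain of the typical cell and the critical value, and contains our main result, Theorem~\ref{thm:main}. We prove it in Section~\ref{sec:proof}. The height is treated in Section~\ref{sec:height}, see Theorem~\ref{thm:height}.

\section{Convergence of the cells of a vp tree}\label{sec:cells}

Vertices are labelled by finite words in the letters $0$ (left) and $1$ (right). For a word $v$, we denote its length by $|v|$, its parent by $v^-$, its prefix of length $k$ by $v|k$, and its vantage point by $y_v$. Since spheres have zero volume, we may work with open cells:
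\begin{equation}\label{eq:cells}
C_\varnothing:=\Int K,\qquad C_{v0}:=C_v\cap B^\circ_{\tau^{|v|+1}}(y_v),\qquad
C_{v1}:=C_v\setminus B_{\tau^{|v|+1}}(y_v).
\end{equation}
Almost surely, a vertex is eventually occupied if and only if its cell is non-empty. Empty cells and their descendants are left out of all sums, maxima and minima. The cells of each level tile $K$ up to a null set. Let $\sF_h$, $h\leq\infty$, be the $\sigma$-algebra generated by the $y_v$ with $|v|<h$.

Let $U_n$ be inserted at the $n$th point $\Gamma_n$ of an independent Poisson process of rate $\lambda(K)$. Denote by $T_v$ the time at which $v$ becomes occupied, and put $\sE_v:=\lambda(C_v)(T_v-T_{v^-})$, where $T_{\varnothing^-}:=0$.

\begin{proposition}\label{prop:poisson}
Given $\sF_h$, the points $y_v$, $|v|=h$, are independent and uniform in their cells. Given $\sF_\infty$, the $\sE_v$ are independent standard exponential variables and, for every $w$, the times $T_v-T_{w^-}$ with $v$ in the subtree rooted at $w$ form a Poisson process of rate $\lambda(C_w)$.
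\end{proposition}
\begin{proof}
The pairs $(\Gamma_n,U_n)$ form a Poisson process on $(0,\infty)\times K$ with intensity $dt\,\lambda(dx)$. The two coordinates of its first point are independent, exponential and uniform respectively. Given this point, the later points in $C_0$ and in $C_1$, with time counted from $T_\varnothing$, form independent Poisson processes with the same intensity. Iteration gives the first two claims. The third follows from the lack of memory property, because at any time after $T_{w^-}$ the vacant vertices of the subtree with an occupied parent have cells of total volume $\lambda(C_w)$.
\end{proof}

Let $\sC$ be the family of non-empty bounded open sets whose complement is a union of closed unit balls. It carries the $\sigma$-algebra generated by the families $\{A:L\subset A\}$ with $L$ compact. Closed half-spaces and closed balls of radius at least one are unions of closed unit balls. Hence $\Int K\in\sC$ and, for $A\in\sC$, the sets~\eqref{eq:rec} are empty or belong to $\sC$. In particular, $\sC$ contains the rescaled cells
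\[
\hC_\varnothing:=C_\varnothing,\qquad \hC_v:=\tau^{-|v|}(C_v-y_{v^-}).
\]
The whole construction can be started from any $C_\varnothing=A\in\sC$, which we indicate by writing $\P_A$ and $\E_A$.

Let $U$ be a further independent uniform point in $C_\varnothing$, and let $X_h:=\hC_v$, where $|v|=h$ and $U\in C_v$. We call $X_h$ the \emph{typical cell}; it is the tagged fragment of fragmentation theory~\cite{Bertoin}. Given $\sF_h$ and $v$, the points $U$ and $y_v$ are independent and uniform in $C_v$. Thus $(X_h)_{h\geq0}$ is a Markov chain on $\sC$ with the kernel
\begin{equation}\label{eq:kernel}
Pf(A)=\frac1{b\lambda(A)^2}\int_A\big(\lambda(A_u^0)f(A_u^0)+\lambda(A_u^1)f(A_u^1)\big)\,\lambda(du),
\end{equation}
and
\begin{equation}\label{eq:many}
\lambda(A)\,\E_Af(X_0,\dots,X_h)=\E_A\sum_{|v|=h}\lambda(C_v)f(\hC_{v|0},\dots,\hC_{v|h}).
\end{equation}

The behaviour of this chain is governed by a packing problem. For a convex body $L$ put
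\[
\tau_c(L):=\sup\big\{\sigma\in(0,1):\ \text{there are }x_1,x_2,\ldots\in L\text{ with }\|x_i-x_j\|\geq\sigma^i\text{ for all }i<j\big\},
\]
and let
\[
\tau_c:=\tau_c(B_1),\qquad \tau_*:=\max(\tau_c,\tau_c(K)).
\]
Note that $\tau_*=\tau_c$ if $K$ lies in a unit ball. Finally, define the monotone limit
\[
\Theta:=\lim_{h\to\infty}\max_{|v|=h}\frac{\lambda(C_v)}{\lambda(K)}.
\]

\begin{theorem}\label{thm:main}
Let the norm and the convex body $K$ be arbitrary.
\begin{enumerate}
\item If $\tau\geq\tau_c$, the kernel $P$ has a stationary distribution $\pi$, which does not depend on $K$ and has an atom at $B_1^\circ$. A random set $X_\infty$ with distribution $\pi$ satisfies $\E(1/\lambda(X_\infty))<\infty$. It is a.s.\ a finite intersection of open balls and complements of closed balls with radii in $\{1,\tau^{-1},\tau^{-2},\dots\}$.
\item If $\tau\geq\tau_*$, then $\Theta=0$ a.s., and the total variation distance between the distribution of $X_h$ and $\pi$ is $O(\theta^h)$ for some $\theta<1$.
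\item If $\tau\geq\tau_c$, there is $\theta<1$ such that, for every bounded measurable $f:\sC\to\R$,
\[
b^{-h}\sum_{|v|=h}f(\hC_v)=\lambda(K)\,\E\frac{f(X_\infty)}{\lambda(X_\infty)}+O(\theta^h)\quad\text{a.s.\ on }\{\Theta=0\}.
\]
\item If $\tau<\tau_*$, then with positive probability $\Theta>0$ and $b^{-h}\lambda(X_h)$ has a positive limit. If $\tau<\tau_c$, this happens with probability one.
\end{enumerate}
\end{theorem}

The next proposition locates the critical value.

\begin{proposition}\label{prop:critical}
We have $0<\tau_c(L)<1$ for every convex body $L$. If $d=1$ and $L$ has diameter $a$, then $\tau_c(L)=a/(a+1)$, so that $\tau_c=2/3$. If there are $\kappa\geq3$ unit vectors at mutual distances at least one, then
\[
\frac1{d(3^d+1)}\leq1-\tau_c\leq\frac{\log\kappa}{\kappa}.
\]
In particular, $1-\tau_c=3^{-d+o(d)}$ for the maximum norm.
\end{proposition}
\begin{proof}
Let $(x_i)$ be a sequence as in the definition of $\tau_c(L)$. The balls $B^\circ_{\sigma^i/2}(x_i)$ are disjoint subsets of $L+B_{1/2}$, whence $\sigma^d/(1-\sigma^d)\leq\lambda(2L+B_1)$. This gives $\tau_c(L)<1$ and $d(1-\tau_c)\geq1-\tau_c^d\geq1/(3^d+1)$.

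Points placed along a segment with consecutive gaps $\sigma,\sigma^2,\dots$ show that $\tau_c(L)\geq a/(a+1)$ if $L$ has diameter $a$. If $d=1$, consider $x_1,\dots,x_{k+1}$ and assign to each $i\leq k$ the gap between $x_i$ and its neighbour in the direction of $x_{k+1}$. These gaps are distinct, and the $i$th has length at least $\sigma^i$. Hence $\sigma/(1-\sigma)\leq a$.

Given unit vectors $e_1,\dots,e_\kappa$ as in the statement, the sequence $x_{k\kappa+i}:=\sigma^{k\kappa}e_i$, $k\geq0$, $1\leq i\leq\kappa$, has the required distances if $1-\sigma^\kappa\geq\sigma$. This holds for $\sigma=1-(\log\kappa)/\kappa$. For the maximum norm take the $3^d-1$ non-zero vectors in $\{-1,0,1\}^d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the critical value decides whether rescaled cells can be large. We then prove a deterministic inequality which shows that few of them are thin and supplies a Lyapunov function. As in~\cite{DMM}, the unit ball serves as a regeneration state. Constants $c<\infty$ and $\theta\in(0,1)$ may change from line to line.

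Put $V:=\sum_{i\geq1}b^{-i}$. The balls removed along the rightmost path issuing from $v$ have total volume at most $Vb^{-|v|}$. Therefore
\begin{equation}\label{eq:right}
\lambda(C_{v1^k})\geq\lambda(C_v)-Vb^{-|v|},\quad k\geq0,
\end{equation}
and so
\begin{equation}\label{eq:bounded}
\{\Theta=0\}=\{\lambda(\hC_v)\leq V\text{ for all }v\}.
\end{equation}
A \emph{run} of length $k\geq0$ in a set $A$ is a sequence $x_1,\dots,x_k\in A$ with $\|x_i-x_j\|>\tau^i$ for $i<j$. We call $A$ \emph{tame} if every run in $A$ satisfies
\begin{equation}\label{eq:tame}
\lambda\Big(A\setminus\bigcup_{i=1}^kB_{\tau^i}(x_i)\Big)\leq\sum_{i>k}\tau^{di}=Vb^{-k}.
\end{equation}
A tame set has volume at most $V$, and its measurable subsets are tame.

\begin{lemma}\label{lem:tame}
A convex body $L$ is tame if and only if $\tau\geq\tau_c(L)$. If $\tau<\tau_c(L)$, then $\P_{\Int L}\{\Theta>0\}>0$.
\end{lemma}
\begin{proof}
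Suppose that a run in $L$ violates~\eqref{eq:tame}. This is a finite system of strict inequalities, so it remains true with some $\sigma\in(\tau,1)$ in place of $\tau$. Balls of radii $\sigma^{k+1},\sigma^{k+2},\dots$ have too little volume to cover what is left of $L$. We can therefore keep choosing uncovered points forever, and $\tau_c(L)\geq\sigma>\tau$.

Conversely, let $\sigma>\tau$ and let $x_1,x_2,\ldots\in L$ satisfy $\|x_i-x_j\|\geq\sigma^i$ for $i<j$. Since $\sigma^i-\tau^i\geq(1-\tau/\sigma)\sigma^k$ for $i\leq k$, the open ball of radius $(1-\tau/\sigma)\sigma^k$ around $x_{k+1}$ misses $B_{\tau^i}(x_i)$ for all $i\leq k$. By convexity, its intersection with $L$ has volume at least a positive constant times $\sigma^{dk}$. Hence the run $x_1,\dots,x_k$ violates~\eqref{eq:tame} for some large $k$.

The runs of this length which violate~\eqref{eq:tame} form a relatively open subset of $L^k$, which thus has positive volume. The first $k$ vantage points of the rightmost path have density at least $\lambda(L)^{-k}$ on the set of runs in $\Int L$. So $\lambda(\hC_{1^k})>V$ with positive probability, and~\eqref{eq:bounded} applies.
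\end{proof}

Let $\sT$ be the family of tame sets in $\sC$. It is measurable, since only runs with rational coordinates need to be tested. If $u\in A$ and $x_1,\dots,x_k$ is a run in $A_u^1$, then $u,u+\tau x_1,\dots,u+\tau x_k$ is a run in $A$. It follows that $A_u^1$ is tame whenever $A$ is. If $\tau\geq\tau_c$, then $A_u^0\subset B_1$ is tame for every $A$. Thus, for $\tau\geq\tau_c$, the chain never leaves $\sT$, and $\hC_v\in\sT$ whenever $v$ contains the letter $0$.

The next three results hold for every $\tau\in(0,1)$, every initial set in $\sC$ and every choice of points $y_v\in C_v$ in~\eqref{eq:cells}. The packing step in the first proof is the one used to bound the constant in the Besicovitch covering theorem, see~\cite{FL,Sullivan}.

\begin{lemma}\label{lem:overlap}
A ball $B=B_{\tau^m}(z)$ meets at most $(m+1)^{5^d}$ cells of level $m$.
\end{lemma}
\begin{proof}
Let $|v|=m$ and $C_v\cap B\neq\varnothing$. Denote by $I(v)$ the set of $k\in\{0,\dots,m-1\}$ such that the $(k+1)$th letter of $v$ is $1$ and $B_{\tau^{k+1}}(y_{v|k})$ meets $B$. If two such words first differ in the $(k+1)$th letter, then the word with the letter $0$ forces $B_{\tau^{k+1}}(y_{v|k})$ to meet $B$, so $k$ belongs to exactly one of the two sets. Hence $I(v)$ determines $v$, and it suffices to show that $I(v)$ has at most $5^d$ elements.

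For $k\in I(v)$ put $x_k:=\tau^{-m}(y_{v|k}-z)$, so that $\|x_k\|\leq\tau^{k+1-m}+1$. If $k<l$ are in $I(v)$, then $y_{v|l}\notin B_{\tau^{k+1}}(y_{v|k})$, that is, $\|x_k-x_l\|>\tau^{k+1-m}$. Thus any two of these points, say $x$ and $y$ with $\|x\|\geq\|y\|$, satisfy
\[
\|x-y\|\geq\max(1,\|x\|-1).
\]
Let $x':=2x/\max(2,\|x\|)$, and define $y'$ likewise. We claim that $\|x'-y'\|\geq1$. This is clear if $s:=\|x\|\leq2$. Otherwise put $t:=\max(2,\|y\|)\leq s$. Then
\[
\|x'-y'\|=\frac2t\Big\|\frac tsx-y\Big\|\geq\frac2t\big((s-1)-(s-t)\big)=\frac{2(t-1)}t\geq1.
\]
So the balls $B^\circ_{1/2}(x_k')$, $k\in I(v)$, are disjoint subsets of $B_{5/2}$, and there are at most $5^d$ of them.
\end{proof}

Let $\partial_\eps A$ be the set of $z$ such that $B_\eps(z)$ meets both $A$ and its complement. The following is a local variant of the classical bounds for the boundary of a parallel set, cf.~\cite{Stacho}.

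\begin{lemma}\label{lem:layer}
If $A\in\sC$ and $\eps\in(0,1]$, then $\lambda(\partial_\eps A)\leq5^{d+1}\eps\,\lambda(A+B_1)$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_N$ be a maximal subset of $B_1$ with mutual distances greater than $1/2$. Comparing volumes gives $N\leq5^d$. Let $S_i$ consist of those $z\in\partial_\eps A$ for which $z+4k\eps e_i\notin\partial_\eps A$ for all integers $1\leq k\leq1/(4\eps)$.

These sets cover $\partial_\eps A$. Indeed, for $z\in\partial_\eps A$ there are $z'\in B_\eps(z)$ and $a$ with $z'\in B_1(a)\subset\R^d\setminus A$. Choose $i$ with $\|z'+e_i-a\|\leq1/2$. For $4\eps\leq t\leq1$,
\[
\|z+te_i-a\|\leq\eps+(1-t)\|z'-a\|+t\|z'+e_i-a\|\leq\eps+1-t/2\leq1-\eps,
\]
so $B_\eps(z+te_i)$ misses $A$. Hence $z\in S_i$.

The translates $S_i+4k\eps e_i$ with $k\geq0$ and $(4k+1)\eps\leq1$ are disjoint subsets of $A+B_1$, and there are at least $1/(5\eps)$ of them. Thus $\lambda(S_i)\leq5\eps\lambda(A+B_1)$.
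\end{proof}

The loss in Lemma~\ref{lem:overlap} is polynomial in $m$, while the gain in Lemma~\ref{lem:layer} with $\eps=\tau^m$ is exponential. This gives the key estimate.

\begin{proposition}\label{prop:key}
There are $c<\infty$ and $\theta<1$, depending only on $d$ and $\tau$, such that for $C_\varnothing=A\in\sC$
\[
\Phi_h:=\sum_{|v|=h}\lambda(C_v+B_{\tau^h})\leq c\big(\lambda(A)+\theta^h\lambda(A+B_1)\big),\quad h\geq0.
\]
In particular, level $h$ has at most $b^h\Phi_h=O(b^h)$ non-empty cells.
\end{proposition}
\begin{proof}
Since $A+B_\eps\subset A\cup\partial_\eps A$, Lemma~\ref{lem:layer} applied to $\hC_v$ gives
\begin{equation}\label{eq:layer}
\lambda(C_v+B_{\tau^{h+m}})\leq\lambda(C_v)+5^{d+1}\tau^m\lambda(C_v+B_{\tau^h}),\quad |v|=h.
\end{equation}
By Lemma~\ref{lem:overlap}, also applied to $\hC_v$, the $\tau^{h+m}$-neighbourhoods of the descendants of $C_v$ at level $h+m$ cover no point more than $(m+1)^{5^d}$ times. Therefore
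\begin{equation}\label{eq:step}
\Phi_{h+m}\leq(m+1)^{5^d}\sum_{|v|=h}\lambda(C_v+B_{\tau^{h+m}}).
\end{equation}
Fix $m\geq1$ such that $M:=(m+1)^{5^d}$ satisfies $M5^{d+1}\tau^m\leq1/2$. Then $\Phi_{h+m}\leq M\lambda(A)+\Phi_h/2$, and so $\Phi_{km}\leq2M\lambda(A)+2^{-k}\Phi_0$. Finally, \eqref{eq:step} gives $\Phi_{km+i}\leq M\Phi_{km}$ for $0\leq i<m$.
\end{proof}

Define
\[
W(A):=\frac{\lambda(A+B_1)}{\lambda(A)}\geq\max\Big(1,\frac1{\lambda(A)}\Big).
\]
Since $\lambda(C_v)W(\hC_v)=\lambda(C_v+B_{\tau^{|v|}})$, Proposition~\ref{prop:key} and~\eqref{eq:many} yield
\begin{equation}\label{eq:drift}
P^hW(A)\leq c+c\,\theta^hW(A),\quad A\in\sC,\ h\geq0.
\end{equation}

\begin{lemma}\label{lem:small}
For every $R\geq1$ and all sufficiently large $h$, the probability $\P_A\{X_h=B_1^\circ\}$ is bounded away from zero over all $A\in\sC$ with $W(A)\leq R$ and $\lambda(A)\leq R$.
\end{lemma}
\begin{proof}
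Put $\eps:=1/(2\cdot5^{d+1}R)$. By Lemma~\ref{lem:layer}, $\lambda(\partial_\eps A)\leq\lambda(A)/2$, so $A$ contains a ball $B_\eps(z)$. Let $\tau^h\leq\eps/2$ and $\delta:=\tau^h(1-\tau)/2$. Consider the event that the first $h$ vantage points of the leftmost path lie in $B^\circ_\delta(z)$. As long as they do, this ball stays inside the leftmost cell, because $2\delta\leq\tau^h$. Hence the event has probability at least $(\delta^d/R)^h$. Since $\tau^h+2\delta\leq\tau^{h-1}$ and $\tau^h+\delta\leq\eps$, on this event the ball of radius $\tau^h$ around the last of these points lies in $A$ and in all the previous balls. Then $\hC_{0^h}=B_1^\circ$, and $U$ falls in $C_{0^h}$ with probability at least $b^{-h}/R$.
\end{proof}

We use Harris' theorem in the following form, see~\cite[Theorems~1.2 and~3.2]{HM}. Let $Q$ be a Markov kernel on a measurable space, and let $W\geq1$ be a finite function with $QW\leq W/2+c$. Suppose that, for some $R>4c$, the measures $Q(x,\cdot)$ with $W(x)\leq R$ dominate a common non-zero measure. Then $Q$ has a unique stationary distribution $\pi$, we have $\pi(W)<\infty$, and there are $c'<\infty$ and $\theta<1$ such that $|Q^nf-\pi(f)|\leq c'\theta^nW$ whenever $|f|\leq W$.

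\begin{proposition}\label{prop:ergodic}
Let $\tau\geq\tau_c$. Then $P$ has a unique stationary distribution $\pi$ on $\sT$. Moreover, $\pi(W)<\infty$, $\pi(\{B_1^\circ\})>0$ and
\begin{equation}\label{eq:ergodic}
|P^hf(A)-\pi(f)|\leq c\,\theta^hW(A),\quad A\in\sT,\ |f|\leq W,\ h\geq0.
\end{equation}
\end{proposition}
\begin{proof}
Take $R>\max(4c,V,1)$ with $c$ from~\eqref{eq:drift}. By~\eqref{eq:drift} and Lemma~\ref{lem:small}, Harris' theorem applies on $\sT$ to $Q=P^n$ for some large $n$, with a multiple of the point mass at $B_1^\circ$ as the common measure. Since $\pi P$ is also stationary for $Q$, it equals $\pi$. The bound for powers of $Q$ extends to all powers of $P$, because $P^hW\leq2cW$. The atom is obtained from stationarity and Lemma~\ref{lem:small}, used with $R$ so large that $\pi\{W\leq R\}>0$.
\end{proof}

From now on, $(Y_k)_{k\geq0}$ is the chain with kernel $P$ started from $\pi$. For the application to the height, we need a law of large numbers in which the test function depends on a growing number of ancestors.

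\begin{proposition}\label{prop:lln}
Let $\tau\geq\tau_c$ and $q=q_h:=\lfloor h/4\rfloor$. There is $\theta<1$ such that, for every sequence of measurable functions with $|f_h(A_0,\dots,A_q)|\leq W(A_q)$,
\[
\sum_{|v|=h}\lambda(C_v)f_h(\hC_{v|h-q},\dots,\hC_{v|h})=\lambda(K)\,\E f_h(Y_0,\dots,Y_q)+O(\theta^h)\quad\text{a.s.\ on }\{\Theta=0\}.
\]
\end{proposition}
\begin{proof}
Put $k:=\lfloor h/2\rfloor$. For $|w|=k$, let $S_w$ be the part of the sum which comes from descendants of $w$, and let $\phi_w:=\lambda(C_w+B_{\tau^k})$. Proposition~\ref{prop:key} gives $|S_w|\leq c\phi_w$ and $\sum_w\phi_w\leq c$. On $\{\Theta=0\}$, applying~\eqref{eq:layer} and~\eqref{eq:bounded} to the ancestor $w|q$ gives
\[
\phi_w\leq Vb^{-q}+5^{d+1}\tau^{k-q}\Phi_q\leq c_1\tau^{h/4}
\]
with a deterministic constant $c_1$.

Let $J$ be the $\sF_k$-measurable set of words $w\neq1^k$ of length $k$ with $\phi_w\leq c_1\tau^{h/4}$. Given $\sF_k$, the $S_w$ are independent, so the conditional variance of $\sum_{w\in J}S_w$ is at most $c\sum_{w\in J}\phi_w^2\leq c\tau^{h/4}$. By Chebyshev's inequality and the Borel--Cantelli lemma,
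\[
\sum_{w\in J}\big(S_w-\E(S_w\,|\,\sF_k)\big)=O(\tau^{h/10})\quad\text{a.s.}
\]
The function $g(A):=\E_Af_h(X_0,\dots,X_q)$ satisfies $|g|\leq cW$ by~\eqref{eq:drift}. For $w\in J$ we have $\hC_w\in\sT$, so~\eqref{eq:many} and~\eqref{eq:ergodic} give
\[
\E(S_w\,|\,\sF_k)=\lambda(C_w)P^{h-q-k}g(\hC_w)=\lambda(C_w)\pi(g)+O(\theta^{h/4}\phi_w).
\]
We sum this over $J$. On $\{\Theta=0\}$, the only word missing from $J$ is $w=1^k$, and for it both $S_w$ and $\lambda(C_w)\pi(g)$ are $O(\tau^{h/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 follows from Proposition~\ref{prop:ergodic}. Indeed, $1/\lambda\leq W$, and $\pi$ is the limit in total variation of the distributions $P^h(B_1^\circ,\cdot)$, each of which is carried by sets of the stated form. If $\tau\geq\tau_*$, then $\Int K\in\sT$ by Lemma~\ref{lem:tame}. Hence all rescaled cells are tame, and part 2 follows from~\eqref{eq:bounded} and~\eqref{eq:ergodic}. Part 3 is Proposition~\ref{prop:lln} with $f_h$ proportional to $f(A_q)/\lambda(A_q)$.

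For part 4, let $D$ be the event that the non-increasing sequence $b^{-h}\lambda(X_h)$ has a positive limit. It is shift-invariant and implies $\Theta>0$. Conversely, if $\Theta>0$, then K\H{o}nig's lemma gives an infinite path whose cells all have volume at least $\Theta\lambda(K)$. Given $\sF_\infty$, the point $U$ lies in all these cells with probability at least $\Theta$. So $\P(D)\geq\E\Theta$, which is positive for $\tau<\tau_c(K)$ by Lemma~\ref{lem:tame}.

Now let $\tau<\tau_c$. By what we have just shown, $\P_{B_1^\circ}(D)>0$. By~\eqref{eq:right}, $\P_A(D)\geq1/2$ if $\lambda(A)\geq2V$. Together with Lemma~\ref{lem:small}, this shows that $\P_A(D)$ is bounded away from zero on each set $\{W\leq R\}$. By~\eqref{eq:drift} and Fatou's lemma, $\liminf_hW(X_h)<\infty$ a.s. Thus a.s.\ $\P_{X_h}(D)$ does not tend to zero. By L\'evy's zero-one law it tends to $\1_D$, and hence $\P(D)=1$.
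\end{proof}

\section{The height of the tree}\label{sec:height}

Let $M_h:=\min_{|v|=h}T_v$ be the time at which the tree reaches depth $h$. Then
\begin{equation}\label{eq:duality}
\{H_n\geq h\}=\{M_h\leq\Gamma_n\},\qquad\text{and}\qquad \Gamma_n\sim n/\lambda(K)\quad\text{a.s.}
\end{equation}
We write $\P^*$ and $\E^*$ for probability and expectation given $\sF_\infty$.

\begin{lemma}\label{lem:linear}
For every $\tau\in(0,1)$, we have $H_n/n\to\Theta$ a.s.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:poisson}, the proportion of the first $n$ points stored in the subtree of $w$ tends to $\lambda(C_w)/\lambda(K)$. For every $h$, the height is at most $h$ plus the size of the largest subtree rooted at level $h$. Hence $\limsup H_n/n\leq\Theta$. If $\Theta>0$, let $v$ be the lexicographically first infinite word with $\lambda(C_{v|k})\geq\Theta\lambda(K)$ for all $k$. By the law of large numbers under $\P^*$,
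\[
M_h\leq\sum_{k=0}^h\frac{\sE_{v|k}}{\Theta\lambda(K)}\sim\frac h{\Theta\lambda(K)},
\]
and~\eqref{eq:duality} gives $\liminf H_n/n\geq\Theta$.
\end{proof}

In the remaining lemmas we assume that $\tau\geq\tau_c$. Put
\[
\alpha_m:=\E_{B_1^\circ}\prod_{k=0}^{m-1}\lambda(X_k).
\]
By Proposition~\ref{prop:poisson} and~\eqref{eq:many}, $b^{-m(m-1)/2}\alpha_m$ is the probability that the vp tree of $m+1$ uniform points in $B_1$ is a path. The chain stays at $B_1^\circ$ with probability $(1-\tau)^d/b$, and $\lambda\leq V$ on $\sT$. Hence
\begin{equation}\label{eq:alpha}
\alpha_m\geq\big((1-\tau)^d/b\big)^m,\qquad\alpha_{m+1}\leq V\alpha_m.
\end{equation}

\begin{lemma}\label{lem:gamma}
If $\tau>\tau_c$, then the limit $\gamma:=\lim_m\alpha_m^{1/m}\in(0,\infty)$ exists, and $\E\prod_{k=0}^{m-1}\lambda(Y_k)\leq\gamma^me^{o(m)}$.
\end{lemma}
\begin{proof}
If $B_1$ contained arbitrarily long runs, a diagonal argument would give $\tau\leq\tau_c$. So runs in $B_1$ have a maximal length $N$. The family $\sT_N$ of sets in $\sT$ with no run longer than $N$ contains $B_1^\circ$ and is preserved by~\eqref{eq:rec}. By~\eqref{eq:ergodic}, it carries $\pi$.

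Put $g_m(A):=\lambda(A)\E_A\prod_{k=0}^{m-1}\lambda(X_k)$ and $g_m(\varnothing):=0$. By~\eqref{eq:kernel},
\[
g_0=\lambda,\qquad g_{m+1}(A)=\frac1b\int_A\big(g_m(A_u^0)+g_m(A_u^1)\big)\,\lambda(du).
\]
By induction, $g_m$ is monotone under inclusion, so that $g_m(A_u^0)\leq g_m(B_1^\circ)=\alpha_m$. For $A\in\sT_N$, any $N$ consecutive right turns lead to the empty set. Iterating the recursion $N$ times and using~\eqref{eq:alpha}, we get
\begin{equation}\label{eq:g}
g_{m+N}(A)\leq\sum_{i=1}^N(V/b)^i\alpha_{m+N-i}\leq c\,\alpha_m,\quad A\in\sT_N.
\end{equation}
Also $P(1/\lambda)\leq2/\lambda$ by~\eqref{eq:kernel}. The Markov property at times $n+1$ and $n$ now yields
\[
\alpha_{n+m+N+1}\leq c\,\alpha_m\,\E_{B_1^\circ}\Big(\frac1{\lambda(X_{n+1})}\prod_{k=0}^n\lambda(X_k)\Big)\leq2c\,\alpha_m\alpha_n.
\]
Thus $(2c\,\alpha_{k-N-1})_{k>N}$ is submultiplicative. By Fekete's lemma $\gamma$ exists, and it is positive and finite by~\eqref{eq:alpha}. Finally, $\E\prod_{k<m}\lambda(Y_k)=\pi(g_m/\lambda)\leq c\,\alpha_{m-N}\,\pi(W)$ by~\eqref{eq:g}.
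\end{proof}

For large $h$ we use the notation
\[
\mu:=\sqrt{2h},\quad q:=\lfloor h/4\rfloor,\quad m:=\lfloor\mu-\tfrac12\log_b\mu\rfloor,\quad j:=h-m+1,\quad t_h(\beta):=\beta\mu\,b^{h-\mu}.
\]
All estimates are uniform for $\beta$ in compact subsets of $(0,\infty)$. The level $j$ is chosen so that
\begin{equation}\label{eq:j}
t_h(\beta)\,b^{-j}\asymp\sqrt\mu.
\end{equation}
Let $\zeta_0,\zeta_1,\dots$ be independent standard exponential variables, independent of $(Y_k)$. Then, uniformly in $s\in[0,1]$ and $\xi_j,\dots,\xi_h\in(0,V]$,
\begin{equation}\label{eq:simplex}
\P\Big\{\sum_{k=j}^h\frac{b^k\zeta_k}{\xi_k}\leq s\,t_h(\beta)\Big\}
=s^mb^{-h}\Big(\frac{e\beta}{\sqrt b}\Big)^\mu e^{o(\mu)}\prod_{k=j}^h\xi_k.
\end{equation}
Indeed, the event confines the $m$ summands to a simplex of volume $(s\,t_h(\beta))^m/m!$. By~\eqref{eq:j}, their joint density there is $e^{-O(\sqrt\mu)}\prod_k b^{-k}\xi_k$. Moreover,
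\[
\frac{t_h(\beta)^m}{m!}\prod_{k=j}^hb^{-k}=\frac{(\beta\mu)^m}{m!}\,b^{(\mu-m)^2/2-h-m/2},
\]
and~\eqref{eq:simplex} follows from Stirling's formula and $\mu-m=O(\log\mu)$.

The following function plays the role of the mean number of occupied vertices of depth $h$ at time $t$:
\[
G_h(t):=\lambda(K)\,b^h\,\E\Big(\frac1{\lambda(Y_h)}\,\1\Big\{\sum_{k=h-q}^h\frac{b^k\zeta_k}{\lambda(Y_k)}\leq t\Big\}\Big).
\]
It is continuous and strictly increasing, with $G_h(0)=0$ and $G_h(\infty)\geq\lambda(K)b^h/V$. For large $h$, define $t_h^*$ and $\beta_h$ by $G_h(t_h^*)=1$ and $t_h^*=t_h(\beta_h)$.

\begin{lemma}\label{lem:mean}
The sequence $(\beta_h)$ is bounded away from $0$ and $\infty$, and it converges to $\sqrt b/(e\gamma)$ if $\tau>\tau_c$. For every $\eta>1$,
\begin{equation}\label{eq:sharp}
G_h(\eta t_h^*)\geq\eta^{\mu+o(\mu)},\qquad G_h(t_h^*/\eta)\leq\eta^{-\mu+o(\mu)}.
\end{equation}
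Furthermore, $\liminf_ht_{h+1}^*/t_h^*\geq b$.
\end{lemma}
\begin{proof}
Put $S:=\sum_{k=h-q}^{j-1}b^k\zeta_k/\lambda(Y_k)$. Conditioning on $S$ and $(Y_k)$ and using~\eqref{eq:simplex}, we find
\begin{equation}\label{eq:G}
G_h(t_h(\beta))=\Big(\frac{e\beta}{\sqrt b}\Big)^\mu e^{o(\mu)}Q_h(\beta),\qquad
Q_h(\beta):=\E\Big(\Big(1-\frac S{t_h(\beta)}\Big)_+^m\prod_{k=j}^{h-1}\lambda(Y_k)\Big).
\end{equation}
Since $\pi(1/\lambda)<\infty$, we have $\E S=O(b^j)=O(t_h(\beta)/\sqrt\mu)$. So the event $\{Y_j=B_1^\circ,\ S\leq\mu^{-1/4}t_h(\beta)\}$ has probability at least $\pi(\{B_1^\circ\})/2$ for large $h$. Restricting to this event and using the Markov property at time $j$ gives the first of the bounds
\[
e^{o(\mu)}\alpha_{m-1}\leq Q_h(\beta)\leq\E\prod_{k=0}^{m-2}\lambda(Y_k)\leq V^{m-1}.
\]
In view of~\eqref{eq:alpha}, $G_h(t_h(\beta))$ tends to zero for small $\beta$ and to infinity for large $\beta$. If $\tau>\tau_c$, Lemma~\ref{lem:gamma} gives $G_h(t_h(\beta))=(e\beta\gamma/\sqrt b)^\mu e^{o(\mu)}$. This proves the claims about $\beta_h$.

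Since $Q_h$ is non-decreasing, \eqref{eq:G} implies~\eqref{eq:sharp}. By stationarity and $q_{h+1}\geq q_h$, we have $G_{h+1}(bt)\leq bG_h(t)$. Hence $G_{h+1}(bt_h^*/\eta)\to0$ for every $\eta>1$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:time}
Almost surely on $\{\Theta=0\}$, we have $M_h/t_h^*\to1$.
\end{lemma}
\begin{proof}
We work on the event $\{\Theta=0\}\in\sF_\infty$. Fix $\eta>1$ and let $t$ be either $t_h^*/\eta$ or $\eta t_h^*$. For $|v|=h$ put
\[
T_v':=\sum_{k=h-q}^h\frac{b^k\sE_{v|k}}{\lambda(\hC_{v|k})}\leq T_v,\qquad p_v:=\P^*\{T_v'\leq t\}.
\]
By~\eqref{eq:bounded} and~\eqref{eq:simplex},
\begin{equation}\label{eq:pv}
p_v\leq\P^*\{T_v-T_{v|j-1}\leq t\}\leq e^{c\mu}\lambda(C_v).
\end{equation}
The ratio $e^{-c\mu}p_v/\lambda(C_v)$ is a deterministic function $f_h$ of $\hC_{v|h-q},\dots,\hC_{v|h}$. It is at most one when these sets have volumes at most $V$, and we redefine it as zero otherwise. Proposition~\ref{prop:lln} gives
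\begin{equation}\label{eq:first}
\sum_{|v|=h}p_v=G_h(t)+O(e^{c\mu}\theta^h)\quad\text{a.s.}
\end{equation}
For $t=t_h^*/\eta$, the right-hand side is summable in $h$ by~\eqref{eq:sharp}. By the Borel--Cantelli lemma under $\P^*$, eventually $M_h>t_h^*/\eta$.

Now let $t=\eta t_h^*$. Call a vertex $v$ of depth $h$ \emph{good} if $\lambda(C_{v|h-q})\geq b^{-h+q/2}$. Level $h-q$ has $O(b^{h-q})$ cells by Proposition~\ref{prop:key}, so the vertices which are not good have cells of total volume $O(b^{-q/2})$. Let $Z$ be the number of good $v$ with $T_v'\leq t$. By~\eqref{eq:pv}, \eqref{eq:first} and~\eqref{eq:sharp},
\[
\E^*Z\geq\eta^{\mu+o(\mu)}.
\]

We next bound the variance. Under $\P^*$, the variables $T_v'$ and $T_{v'}'$ are independent unless $v$ and $v'$ have the same ancestor at level $h-q$. If they do and $v'\neq v$, let $w$ be the shortest prefix of $v'$ which is not a prefix of $v$. Given $v$, there are at most $q$ possible $w$, all with $|w|>h-q$. The event $\{T_{v'}'\leq t\}$ implies $\{T_{v'}-T_{w^-}\leq t\}$, and the latter is independent of $T_v'$. Therefore
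\[
\operatorname{Var}^*Z\leq\Big(1+q\max_{h-q<|w|\leq h}z_w\Big)\E^*Z,\qquad
z_w:=\sum_{v'}\P^*\{T_{v'}-T_{w^-}\leq t\},
\]
where the sum is over words of length $h$ with prefix $w$. If $|w|\leq j$, then~\eqref{eq:pv} gives $z_w\leq e^{c\mu}\lambda(C_w)\leq e^{c\mu}Vb^{-3h/4}=o(1)$. If $|w|>j$, then the last claim of Proposition~\ref{prop:poisson} and~\eqref{eq:j} give $z_w\leq t\lambda(C_w)=O(\sqrt\mu)$. By Chebyshev's inequality, $\P^*\{Z=0\}\leq h^2/\E^*Z$ for large $h$, and this is summable. So eventually there is a good $v$ with $T_v'\leq\eta t_h^*$.

Since $\sum_h2^{h+1}e^{-h}<\infty$, eventually $\sE_w\leq h$ for all $|w|\leq h$. For a good $v$ we then have $T_v-T_v'\leq h^2b^{h-q/2}=o(t_h^*)$. Thus $M_h\leq(\eta+o(1))t_h^*$. Letting $\eta\downarrow1$ along a sequence completes the proof.
\end{proof}

It remains to invert the relation between depth and time.

\begin{theorem}\label{thm:height}
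Let the norm and the convex body $K$ be arbitrary.
\begin{enumerate}
\item We have $H_n/n\to\Theta$ a.s. The limit is a.s.\ positive if $\tau<\tau_c$, positive with positive probability if $\tau<\tau_*$, and a.s.\ zero if $\tau\geq\tau_*$.
\item Let $\tau\geq\tau_c$ and $\ell_n:=\log_b(n/\lambda(K))$. There is a bounded deterministic sequence $(c_n)$ such that, with
\[
a_n:=\ell_n+\sqrt{2\ell_n}-\tfrac12\log_b(2\ell_n)+c_n,
\]
almost surely on $\{\Theta=0\}$, for every $\eps>0$ and all sufficiently large $n$,
\[
\lfloor a_n-\eps\rfloor\leq H_n\leq\lfloor a_n+\eps\rfloor.
\]
\item If $\tau>\tau_c$, one can take $c_n=\frac12+\log_b(e\gamma)$, with $\gamma$ from Lemma~\ref{lem:gamma}.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 combines Lemma~\ref{lem:linear} and Theorem~\ref{thm:main}. For the other parts, extend
\[
\psi(h):=\log_bt_h^*=h-\sqrt{2h}+\tfrac12\log_b(2h)+\log_b\beta_h
\]
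to large real arguments by linear interpolation. By Lemma~\ref{lem:mean}, its slope is eventually at least $1/2$. For large $n$, define $a_n$ by $\psi(a_n)=\ell_n$. Then $a_n=\ell_n+\sqrt{2\ell_n}+O(\log\ell_n)$, whence $\sqrt{2a_n}=\sqrt{2\ell_n}+1+o(1)$. Substituting this into $\psi(a_n)=\ell_n$ shows that $a_n$ has the stated form with bounded $c_n$, and that $c_n\to1-\log_b(\sqrt b/(e\gamma))=\frac12+\log_b(e\gamma)$ if $\tau>\tau_c$.

By Lemma~\ref{lem:time} and~\eqref{eq:duality}, a.s.\ on $\{\Theta=0\}$ we have $\log_bM_h=\psi(h)+o(1)$ and $\log_b\Gamma_n=\ell_n+o(1)$. For large $n$,
\[
\psi(\lfloor a_n-\eps\rfloor)\leq\ell_n-\eps/2,\qquad\psi(\lfloor a_n+\eps\rfloor+1)\geq\ell_n+\eps/2.
\]
Hence eventually $M_{\lfloor a_n-\eps\rfloor}\leq\Gamma_n<M_{\lfloor a_n+\eps\rfloor+1}$, which proves part 2. Since $\eps$ is arbitrary, a convergent sequence $(c_n)$ may be replaced by its limit, and part 3 follows.
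\end{proof}

In particular, \eqref{eq:intro} holds for $\tau\geq\tau_*$, and we obtain the answer to the open problem of~\cite{DMM}.

\begin{corollary}
The ratio $H_n/\log n$ converges in probability to a finite constant if and only if $\tau\geq\tau_*$. In this case
\[
\frac{H_n}{\log n}\to\frac1{d\log(1/\tau)}\quad\text{a.s.}
\]
For $K=[-1,1]$ with the usual distance, this happens exactly when $\tau\geq2/3$, and for $\tau<2/3$ the height a.s.\ grows linearly.
\end{corollary}

Two finer points are not settled here. For $d\geq2$, we characterize $\tau_c$ by a packing problem and bound it, but do not compute it. At the single value $\tau=\tau_c$, we prove that $(c_n)$ is bounded, but not that it converges.

\begin{Problem}
Compute $\tau_c$ for the Euclidean plane, and decide whether part 3 of Theorem~\ref{thm:height} extends to $\tau=\tau_c$.
\end{Problem}

\end{document}
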